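\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Aa}{\mathcal A}\newcommand{\Bb}{\mathcal B}\newcommand{\Cc}{\mathcal C}
\newcommand{\Dd}{\mathcal D}\newcommand{\Ii}{\mathcal I}\newcommand{\Qq}{\mathcal Q}
\newcommand{\Vv}{\mathcal V}\newcommand{\Z}{\mathbb Z}\newcommand{\Sph}{\mathbb S}
\newcommand{\one}{\mathbf 1}\newcommand{\id}{\mathrm{id}}\newcommand{\op}{\mathrm{op}}
\newcommand{\Sp}{\mathrm{Sp}}\newcommand{\Spc}{\mathrm{Spc}}
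\newcommand{\dual}{\mathrm{dual}}\newcommand{\at}{\mathrm{at}}\newcommand{\gp}{\mathrm{gp}}
\DeclareMathOperator{\Fun}{Fun}\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\CMon}{CMon}\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator{\Shv}{Shv}\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator{\fib}{fib}

\title[Higher semiadditivity, stability, and finite groupoids]{Higher semiadditivity, stability,\\ and the universality of finite groupoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Higher semiadditivity and stability are usually imposed on an $\infty$-category as separate axioms. We show that for additive $\infty$-categories the first forces the second: an idempotent complete additive $\infty$-category in which $BC_p$ is ambidextrous is the product of a stable $\infty$-category and one on which $p$ is invertible. We then prove a converse to the ambidexterity theorems of chromatic homotopy theory: every dualizable module over a $T(n)$-local ring is built from the ring by finite sums, retracts, and homotopy orbits of $C_p$-actions. This gives the dualizable $T(n)$-local spectra a universal property parallel to that of spans.

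As applications, we show that $p$-complete grouplike higher commutative monoids deloop uniquely to non-connective spectra with the same structure, and we classify the compactly generated $p$-local additive $\infty$-categories that are $1$-semiadditive.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Some colimits are also limits. In an additive category\footnote{We write `category' for `$\infty$-category' and fix a prime $p$.} this is true of finite sums and of retracts, and these two constructions produce all dualizable modules over an ordinary ring. Homotopy theory supplies two further instances.

(1) \emph{Stability.} In a stable category, cofibers are fibers up to a shift. Adding them to the list, one obtains all dualizable modules over a ring spectrum.

(2) \emph{Higher semiadditivity.} In the categories $\Sp_{K(n)}$ and $\Sp_{T(n)}$ of chromatic homotopy theory, the norm map $X_{hG}\to X^{hG}$ is an equivalence for every finite group $G$ \cite{Kuhn}. By theorems of Hopkins--Lurie \cite{HL} and Carmeli--Schlank--Yanovski \cite{CSY1}, colimits and limits even agree over all $\pi$-finite spaces.

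The second phenomenon is governed by spans. Harpaz \cite{Harpaz} showed that spans of $m$-finite spaces form the free $m$-semiadditive category, and Cnossen--Lenz--Linskens \cite{CLL} extended this to categories parametrized by a topos. To pass from spans to the examples of interest, one adds stability as a further axiom. This is how the $\Qq$-stable categories of \cite{CLL} and the universal categories of height $n$ of \cite{CSY2} are defined.

This leaves two questions. How are (1) and (2) related? And does the chromatic setting have further colimits of this kind, beyond the ones we know? We show that both questions have the same answer: everything comes from finite groups.

\subsection*{Main results}
Let $Q$ be the category of finite groupoids whose automorphism groups are $p$-groups. An additive category is \emph{$Q$-semiadditive}, or $p$-typically $1$-semiadditive, precisely if every object $X$ with $C_p$-action has homotopy orbits and homotopy fixed points and the norm $X_{hC_p}\to X^{hC_p}$ is an equivalence. For an idempotent complete category this holds for a trivial reason if $p$ is invertible. Our first result says that in all other cases it implies stability.

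\begin{introthm}[Theorem \ref{thm:stable}]\label{A}
Every idempotent complete, additive, $Q$-semiadditive category $\Cc$ splits as
\[
\Cc\simeq\Cc_0\times\Cc_{>0},
\]
where $p$ is invertible on $\Cc_0$ and $\Cc_{>0}$ is stable. Every finite-sum-preserving functor from a stable category to $\Cc_{>0}$ is exact.
\end{introthm}

The existence of fibers, cofibers and shifts is part of the conclusion. We construct each of them as a retract of the homotopy orbits of an elementary abelian $p$-group acting on a finite direct sum (Proposition \ref{prop:generation}).

\subsection*{A converse to ambidexterity}
Let $n\ge1$. Dualizable $K(n)$-local spectra need not lie in the thick subcategory generated by the sphere \cite[\S15]{HSt}, so stability alone does not account for them. Finite groups do.

\begin{introthm}[Theorem \ref{thm:atomic}, Corollary \ref{cor:dualizable}]\label{B}
Let $R$ be a $T(n)$-local $\mathbb E_1$-ring. A $T(n)$-local $R$-module is dualizable if and only if it can be obtained from $R$ in finitely many steps by taking finite sums, retracts, and homotopy orbits of $C_p$-actions.
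\end{introthm}

For example, every invertible $K(n)$-local or $T(n)$-local spectrum is built from the sphere in this way, as is the localized suspension spectrum of every $\pi$-finite space. We prove the theorem more generally for atomic objects, which are the weights of absolute colimits. In this form it says that finite groupoids and idempotents generate \emph{all} absolute colimits of $T(n)$-local categories.

Call an additive category \emph{$T(n)$-local} if its connective mapping spectra are connective covers of $T(n)$-local spectra. We obtain the following analogue of the universality of spans.

\begin{introthm}[Theorem \ref{thm:universal}]\label{C}
Let $\Cc$ be an idempotent complete, $T(n)$-local, $Q$-semiadditive category. Then $\Cc$ is stable and $\infty$-semiadditive, and evaluation at the unit is an equivalence
\[
\Fun^{Q\text-\oplus}(\Sp_{T(n)}^{\dual},\Cc)\xrightarrow{\ \sim\ }\Cc.
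\]
\end{introthm}

Here the left-hand side consists of the functors on dualizable $T(n)$-local spectra that preserve $Q$-indexed colimits.

\subsection*{Applications}
Grouplike commutative monoids in spaces model connective spectra. As soon as one can also sum over finite groupoids, they model non-connective ones.

\begin{introthm}[Theorem \ref{thm:recognition}]\label{D}
For $1\le m\le\infty$, the functor $\Omega^\infty\colon\CMon_m(\Sp^\wedge_p)\to\CMon_m(\Spc)$ is fully faithful. Its essential image consists of the grouplike $m$-commutative monoids with derived $p$-complete homotopy groups.
\end{introthm}

The same holds for the sheaves with transfers of \cite{CLL} (Corollary \ref{cor:parametrized}).

Carmeli, Schlank and Yanovski originally conjectured that $\Sp_{T(n)}$ is the universal stable presentable $p$-local $\infty$-semiadditive category of height $n$. This was disproved by Yuan \cite{Yuan}. It becomes true among compactly generated categories, and there stability need not be assumed (Corollary \ref{cor:height}). This follows from a classification.

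\begin{introthm}[Theorem \ref{thm:compact}]\label{E}
A compactly generated, additive, $p$-local category is $1$-semiadditive if and only if it is a product $\Dd_0\times\prod_{n\ge1}\Dd_n$ in which $\Dd_0$ is rational and each $\Dd_n$ is stable and $T(n)$-local.
\end{introthm}

\subsection*{Relation to other work}
For a category already known to be stable, the splitting in Theorem \ref{A} is the first case of the height decomposition \cite[Theorem C]{CSY2}. Clausen and Mathew \cite{CM} related Tate vanishing to a splitting of the transfer $\Sigma^\infty_+BC_p\to\Sph$, and a variant of that splitting is our starting point. Campion \cite{Campion} used the braiding on $S^1\wedge S^1$ to derive stability from dualizability of the circle, and Lemma \ref{lem:suspension} uses the same device. Characterizations of stability by finite absolute colimits are given in \cite{RS}. Atomic objects are studied by Ben-Moshe and Schlank \cite{BMS}, who prove the `if' direction of Theorem \ref{B}. Our proof of the other direction uses the chromatic splitting theorem of \cite{CSY2} and the finite $C_p$-spectra provided by Balmer and Sanders \cite{BS}. The result closest to Theorem \ref{E} is the bounded bootstrap theorem \cite[Theorem E]{CSY2}, which assumes stability and a chromatic boundedness condition.

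\section{Recollections on higher semiadditivity}

We write $\Map$ for mapping spaces and $\hom$ for mapping spectra. We pass to a larger universe when a construction requires a category to be small.

\subsection{Integration}
A category is \emph{$Q$-semiadditive} if every space in $Q$ is ambidextrous for it. As $p$-groups are iterated extensions of $C_p$, a semiadditive category is $Q$-semiadditive as soon as $BC_p$ is ambidextrous \cite[Proposition 3.1.2]{CSY2}. For the same reason, every $Q$-colimit is an iteration of finite sums and $C_p$-orbits.

Let $\Cc$ be $Q$-semiadditive and give $X,Y\in\Cc$ the trivial $C_p$-action. The \emph{integral} of a map $f\colon X\to Y$ in $\Cc^{BC_p}$ is
\[
\textstyle\int f\colon X\longrightarrow X^{hC_p}\simeq X_{hC_p}\xrightarrow{\,f\,}Y_{hC_p}\longrightarrow Y.
\]
It is additive in $f$ and is preserved by functors that preserve $Q$-colimits \cite[\S\S2--3]{CSY1}. If $f$ factors through $W\in\Cc^{BC_p}$, then $\int f$ visibly factors through $W_{hC_p}$. One writes $|BC_p|=\int\id$.

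Let $t\colon X\to\bigoplus_{C_p}X\to X$ be the diagonal followed by the fold map, regarded as a map in $\Cc^{BC_p}$. Its underlying map is multiplication by $p$. It is the integral of the identity along $*\to BC_p$, so $\int t=\id$ by Fubini's theorem for integrals \cite[\S2.1]{CSY1}.

\subsection{Presentable categories}
A \emph{mode} is an idempotent algebra in the category of presentable categories. There are modes whose modules are the additive presentable categories \cite{GGN} and the $Q$-semiadditive ones \cite[\S7.5]{CLL}. We denote their tensor product by
\[
\Vv=\Sp_{\ge0}\otimes\CMon^Q(\Spc).
\]
This is a presentably symmetric monoidal, additive, $Q$-semiadditive category. It acts on every presentable additive $Q$-semiadditive category, and the action preserves colimits in each variable.

For small $\Cc$ with $Q$-colimits, let $\widehat\Cc$ be the presentable category of functors $\Cc^\op\to\Spc$ preserving $Q$-limits. The Yoneda embedding $\Cc\to\widehat\Cc$ preserves $Q$-colimits, and it is the universal such functor to a cocomplete category \cite[Proposition 5.3.6.2]{HTT}. We regard $\Cc$ as a full subcategory of $\widehat\Cc$.

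\begin{lemma}\label{lem:envelope}
If $\Cc$ is additive and $Q$-semiadditive, then so is $\widehat\Cc$.
\end{lemma}
\begin{proof}
It is $Q$-semiadditive by \cite[Theorem 6.9]{CLL}. The objects $X$ whose shear map $X\oplus X\to X\oplus X$ is invertible are closed under colimits and include those of $\Cc$. Hence $\widehat\Cc$ is additive.
\end{proof}

\subsection{Chromatic localizations}
Let $F(h)$ denote a finite $p$-local spectrum of type $h$, with $F(0)=\Sph_{(p)}$. By the thick subcategory theorem \cite{HSm}, it generates all finite $p$-local spectra of type at least $h$ as a thick subcategory.

A stable category is \emph{$T(h)$-local} if its mapping spectra are, where $T(0)=H\mathbb Q$. For $h\ge1$ this agrees with the definition in the introduction, as bounded above spectra are $T(h)$-acyclic. The presentable stable $T(h)$-local categories are the modules over the mode $\Sp_{T(h)}$ \cite[\S5]{CSY2}, and they are $\infty$-semiadditive \cite{CSY1}. For stable presentable $\Dd$, the category $\Dd_{T(h)}=\Sp_{T(h)}\otimes\Dd$ is the reflective subcategory of those $X\in\Dd$ for which all $\hom(Z,X)$ are $T(h)$-local.

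The following facts are standard for spectra. They extend to any $p$-local stable presentable $\Dd$, because $\hom(Z,F\otimes X)\simeq F\otimes\hom(Z,X)$ for finite $F$.
\begin{enumerate}
\item[(T1)] If $X\in\Dd_{T(h)}$, then $F(h+1)\otimes X=0$, and $F(h)\otimes X=0$ only if $X=0$.
\item[(T2)] If $F(h+1)\otimes X=0$, then $F(h)\otimes X\in\Dd_{T(h)}$.
\end{enumerate}

\begin{theorem}[{\cite[Theorem G and Theorem 3.2.6]{CSY2}}]\label{thm:csy}
Let $\Dd$ be a $p$-local, stable, presentable, $Q$-semiadditive category with $F(n+1)\otimes X=0$ for all $X\in\Dd$. Then $\Dd\simeq\prod_{k=0}^n\Dd_{T(k)}$.
\end{theorem}

\section{Stability of presentable categories}

In this section we construct the splitting of Theorem \ref{A} and prove stability in the presentable case.

\subsection{Objects of positive height}

\begin{construction}\label{con:L}
In $\Sp^{BC_p}$, form the cofiber sequence
\[
\textstyle\bigoplus_{C_p}\Sph\xrightarrow{\ \mathrm{fold}\ }\Sph\xrightarrow{\ a\ }L.
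\]
After forgetting the action, the fold map has a section. So the underlying map of $a$ is null, and the underlying spectrum of $L$ is a sum of $p-1$ copies of $\Sigma\Sph$. The underlying map of $t-p\colon\Sph\to\Sph$ is also null, so $t-p$ vanishes on the induced object $\bigoplus_{C_p}\Sph$. We may therefore choose $b\colon L\to\Sph$ with
\[
ba=t-p.
\]
Put $B=L_{hC_p}\simeq\Sigma^\infty BC_p$, and let $r\colon B\to\Sph$ be adjoint to $b$. The spectrum $B$ is $1$-connective. It is the colimit of the spectra $B_k$ given by the $2k$-skeleta of the infinite lens space, and $p$ acts nilpotently on each $B_k$.
\end{construction}

\begin{definition}
On an additive $Q$-semiadditive category, consider the natural endomorphism
\[
u=\textstyle\int(t-p)=1-p\,|BC_p|
\]
of the identity. An object $X$ has \emph{positive height} if $u_X$ is invertible. The category has positive height if all of its objects do.
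\end{definition}

In $\Vv$, the factorization $t-p=ba$ integrates to a factorization
\begin{equation}\label{eq:u}
u\colon\one\xrightarrow{\ i\ }B\otimes\one\xrightarrow{\ r\ }\one.
\end{equation}
Tensoring with an object $X$ of a $\Vv$-module gives a factorization of $u_X$.

\begin{proposition}\label{prop:splitting}
Let $\Cc$ be idempotent complete, additive, and $Q$-semiadditive. Let $\Cc_0$ be the full subcategory of objects on which $p$ is invertible, and $\Cc_{>0}$ that of objects of positive height. Then $\Cc\simeq\Cc_0\times\Cc_{>0}$.
\end{proposition}
\begin{proof}
We first work in $\Vv$. The element $u=1-p|BC_p|$ acts invertibly on each $B_k\otimes\one$, and hence on $B\otimes\one$. Write $u_B$ for this automorphism, and define elements of the commutative ring $\pi_0\Map(\one,\one)$ by
\[
\varepsilon=r\,u_B^{-1}\,i,\qquad w=r\,u_B^{-2}\,i.
\]
By naturality of $u$ we have $u\varepsilon=ri=u$ and $uw=\varepsilon$. Thus $\varepsilon^2=\varepsilon uw=\varepsilon$.

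By Lemma \ref{lem:envelope}, $\varepsilon$ acts as a natural endomorphism of the identity of $\widehat\Cc$, and hence of $\Cc$. Idempotents in the homotopy category of $\Cc$ split, by \cite[Lemma 1.2.4.6]{HA} applied to a stable category containing $\Cc$. So every object is the sum of an object with $\varepsilon=0$ and one with $\varepsilon=\id$. Mapping spaces between objects of different kinds are contractible by naturality. This gives a product decomposition.

The relations above show that $\varepsilon_X=\id$ if and only if $u_X$ is invertible, and that $\varepsilon_X=0$ if and only if $u_X=0$. If $u_X=0$, then $|BC_p|$ is inverse to $p$ on $X$. Conversely, if $p$ is invertible on $X$, then $B\otimes X=0$ in $\widehat\Cc$, so $u_X=0$ by \eqref{eq:u}.
\end{proof}

In particular, our notion of positive height agrees with that of \cite{CSY2}. It can be tested on homotopy groups.

\begin{lemma}\label{lem:complete}
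Let $\Dd$ be presentable, additive, and $Q$-semiadditive, and let $U_\alpha\colon\Dd\to\Spc$ be a jointly conservative family of limit-preserving functors. Then $X\in\Dd$ has positive height if and only if all the abelian groups $\pi_kU_\alpha(X)$ are derived $p$-complete. In particular, $\Dd_{>0}$ is $p$-local.
\end{lemma}
\begin{proof}
As $\Dd$ is additive, each $U_\alpha$ lifts to connective spectra. Suppose $X$ has positive height. By \eqref{eq:u} it is a retract of the cotensor $X^B=\fib(X^{BC_p}\to X)$. Hence $\pi_kU_\alpha(X)$ is a retract of $\pi_k\hom(B,U_\alpha(X))$, and this mapping spectrum is $p$-complete because $B[1/p]=0$.

Conversely, $u$ acts on $\pi_kU_\alpha(X)$ by an endomorphism of the form $1-px$. It induces the identity on the kernel and the cokernel of $p$, so it is invertible if the group is derived $p$-complete. For the last claim, let the $U_\alpha$ be the corepresentable functors.
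\end{proof}

\subsection{Inverting the circle}

\begin{lemma}\label{lem:suspension}
A presentable, additive, $Q$-semiadditive category $\Dd$ of positive height is stable.
\end{lemma}
\begin{proof}
Consider the objects $S=\Sigma\one$ and $Y=\Sigma^{-1}B\otimes\one$ of $\Vv$. The latter makes sense because $\Sigma^{-1}B$ is connective. Then \eqref{eq:u} takes the form $i\colon\one\to Y\otimes S$ and $r\colon Y\otimes S\to\one$. For a map $g\colon S\otimes X\to S\otimes X'$ in $\Dd$, define
\[
g^\flat\colon X\xrightarrow{\,i\otimes X\,}Y\otimes S\otimes X\xrightarrow{\,Y\otimes g\,}Y\otimes S\otimes X'\xrightarrow{\,r\otimes X'\,}X'.
\]
In the homotopy category we clearly have $(S\otimes f)^\flat=uf$. We claim that also $S\otimes g^\flat=ug$.

Let $\sigma\colon S\otimes Y\to Y\otimes S$ and $\tau\colon S\otimes S\to S\otimes S$ be the symmetries. We have $\tau=-1$, since this holds in connective spectra. Therefore
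\begin{align*}
(\sigma\otimes S)(S\otimes i)&=(Y\otimes\tau)(i\otimes S)=-(i\otimes S),\\
(S\otimes r)(\sigma^{-1}\otimes S)&=(r\otimes S)(Y\otimes\tau)=-(r\otimes S).
\end{align*}
Since $\sigma$ conjugates $S\otimes Y\otimes g$ into $Y\otimes S\otimes g$, the two signs cancel and we get
\[
S\otimes g^\flat=(r\otimes S\otimes X')(Y\otimes S\otimes g)(i\otimes S\otimes X)=(ri)\otimes g=ug.
\]

As $u$ is invertible, $\Sigma=S\otimes-$ is bijective on homotopy classes of maps. Replacing $X$ by its suspensions and using that mapping spaces are grouplike, we find that $\Sigma$ is fully faithful. Its essential image is then closed under retracts, and every $X$ is a retract of $\Sigma(Y\otimes X)$. So $\Sigma$ is an equivalence, and $\Dd$ is stable by \cite[Corollary 1.4.2.27]{HA}.
\end{proof}

\section{Finite colimits as homotopy orbits}

We now remove the presentability assumption.

\begin{theorem}\label{thm:stable}
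Let $\Cc$ be idempotent complete, additive, and $Q$-semiadditive. Then $\Cc_{>0}$ is stable, and every finite-sum-preserving functor from a stable category to $\Cc_{>0}$ is exact.
\end{theorem}

The idea is to push an extension out along the map $a$. Since $a$ is null after forgetting the action, the resulting object is a direct sum with a $C_p$-action. Since $\int ba$ is invertible, its homotopy orbits still contain the original extension.

\subsection{Splitting extensions}
In this subsection $\Dd$ is presentable, additive, $Q$-semiadditive, and of positive height. It is stable by Lemma \ref{lem:suspension}. For every finite group $E$, the category $\Dd^{BE}$ has the same properties, as colimits and norms are computed pointwise.

\begin{lemma}\label{lem:move}
Let $\alpha\colon\Sph\to P$ be either $a\colon\Sph\to L$ or the dual $b^\vee\colon\Sph\to L^\vee$ of $b$. Given a map $Y'\to Y$ in $\Dd^{BE}$, form the pushout
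\[
W=Y\amalg_{Y'}(P\otimes Y')\in\Dd^{B(E\times C_p)}
\]
along $\alpha\otimes Y'$. Then $Y$ is a retract of $W_{hC_p}$ in $\Dd^{BE}$.
\end{lemma}
\begin{proof}
In both cases $t-p$ factors through $\alpha$, because $a^\vee b^\vee=(ba)^\vee=ba$. Moreover, $\alpha\otimes Y\colon Y\to P\otimes Y$ factors through $W$. Hence the endomorphism $t-p$ of $Y$ factors through $W$, and the automorphism $u_Y$ factors through $W_{hC_p}$.
\end{proof}

\begin{proposition}\label{prop:generation}
Let $\Aa\subseteq\Dd$ be a full subcategory closed under finite sums. Every object of the thick subcategory generated by $\Aa$ is a retract of $W_{hE}$ for some elementary abelian $p$-group $E$ and some $W\colon BE\to\Aa$.
\end{proposition}
\begin{proof}
Let $E$ be elementary abelian. Say that $Y\in\Dd^{BE}$ has \emph{degrees} $(j_1,\dots,j_k)$ if there is a filtration $0=Y_0\to Y_1\to\dots\to Y_k=Y$ in $\Dd^{BE}$ such that the underlying object of $Y_s/Y_{s-1}$ lies in $\Sigma^{j_s}\Aa$. For trivial $E$, the objects admitting such a filtration form the stable subcategory generated by $\Aa$, and their retracts form the thick subcategory.

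Apply Lemma \ref{lem:move} to $Y_1\to Y$. It produces $W\in\Dd^{B(E\times C_p)}$ such that $Y_{hE}$ is a retract of $W_{h(E\times C_p)}$. We filter $W$ by $W_s=Y_s\amalg_{Y_1}(P\otimes Y_1)$ for $s\ge1$. The first layer is $P\otimes Y_1$, and the other layers are those of $Y$. This gives two moves.
\begin{enumerate}
\item Taking $P=L$ or $P=L^\vee$ replaces $j_1$ by $j_1+1$ or $j_1-1$.
\item Suppose $k\ge2$ and $j_1+1=j_2$, and take $P=L$. Since the underlying map of $a$ is null, the underlying object of $W_2$ is
\[
Y_2/Y_1\oplus(\Sigma Y_1)^{\oplus(p-1)}\in\Sigma^{j_2}\Aa.
\]
Omitting $W_1$ from the filtration, we see that $W$ has degrees $(j_2,\dots,j_k)$.
\end{enumerate}
Finitely many moves reduce any sequence of degrees to $(0)$, which proves the claim.
\end{proof}

\begin{definition}
A full subcategory of $\Dd$ is \emph{saturated} if it is closed under finite sums, retracts, and homotopy orbits of $C_p$-actions. We write $\langle A\rangle$ for the saturated subcategory generated by a set of objects $A$.
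\end{definition}

The category $\langle A\rangle$ is essentially small, and its objects are those obtained from $A$ in finitely many steps. A saturated subcategory is closed under all $Q$-colimits and is itself $Q$-semiadditive. Proposition \ref{prop:generation} gives:

\begin{corollary}\label{cor:thick}
Every saturated subcategory of $\Dd$ is thick.\qed
\end{corollary}

\subsection{Exactness}
The next argument combines the vanishing of Eilenberg--MacLane objects in positive height (cf.\ \cite[Proposition 5.3.9]{CSY2}) with a comparison of additive and exact functors of the kind used in \cite[\S3]{LMMT}.

\begin{lemma}\label{lem:exact}
Let $\Dd$ be as above and let $\Aa$ be small and stable. Every functor $G\colon\Aa\to\Dd$ that preserves finite sums is exact.
\end{lemma}
\begin{proof}
For $X\in\Dd$, the map $r\otimes H\Z\otimes X$ has a section by \eqref{eq:u}. It is also null, because $H^0(B;\Z)=0$. Hence $H\Z\otimes X=0$.

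By \cite[Proposition 5.5.8.15]{HTT}, $G$ extends along the Yoneda embedding $y$ to a colimit-preserving functor $G_!\colon\Fun^\times(\Aa^\op,\Sp_{\ge0})\to\Dd$. Let $X\to Y\to Z$ be a cofiber sequence in $\Aa$, and let $N$ be the cofiber of $yY/yX\to yZ$. By the long exact sequence, $N$ is the discrete presheaf $\operatorname{coker}(\pi_0yY\to\pi_0yZ)$. So $N\simeq\tau_{\le0}(H\Z\otimes N)$ is a retract of $H\Z\otimes N$, and $G_!N$ is a retract of $H\Z\otimes G_!N=0$. Thus $GY/GX\to GZ$ is an equivalence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stable}]
By Proposition \ref{prop:splitting} we may assume $\Cc=\Cc_{>0}$. Then $\widehat\Cc$ has positive height, since it is generated under colimits by $\Cc$. It is stable by Lemmas \ref{lem:envelope} and \ref{lem:suspension}. The subcategory $\Cc\subseteq\widehat\Cc$ is saturated, hence thick by Corollary \ref{cor:thick}. The claim about functors follows from Lemma \ref{lem:exact}.
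\end{proof}

\section{The universal property of dualizable $T(n)$-local spectra}

Fix $n\ge1$. Let $\Dd$ be a presentable stable $T(n)$-local category. It has positive height by Lemma \ref{lem:complete}. Following \cite{BMS}, we call $X\in\Dd$ \emph{atomic} if $\hom(X,-)\colon\Dd\to\Sp_{T(n)}$ preserves colimits, and we write $\Dd^\at$ for the full subcategory of such objects. This section is devoted to the following theorem and its consequences.

\begin{theorem}\label{thm:atomic}
If $\Dd$ is generated as a localizing subcategory by a set $A$ of atomic objects, then $\Dd^\at=\langle A\rangle$.
\end{theorem}

Corollary \ref{cor:thick} will show that $\langle A\rangle$ contains $F(n)\otimes X$ for every atomic $X$. The main work is to remove the factor $F(n)$.

\subsection{Completions as homotopy orbits}

\begin{example}\label{ex:modp}
Since $(t-p)t=0$, the map $t-p$ factors through $\cofib(t)\in\Sp^{BC_p}$, whose underlying spectrum is $\Sph/p$. Thus every object $X$ of positive height is a retract of the homotopy orbits of a $C_p$-action on $X/p$.
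\end{example}

At the higher chromatic levels we argue less directly. We need one lemma.

\begin{lemma}\label{lem:localenvelope}
Let $\Aa$ be small, idempotent complete, $T(n)$-local, and $Q$-semiadditive. Then $\widehat\Aa$ is stable and $T(n)$-local, and the objects of $\Aa$ are atomic in $\widehat\Aa$.
\end{lemma}
\begin{proof}
Apply Lemma \ref{lem:complete} to the evaluation functors on $\widehat\Aa$. It shows that the objects of $\Aa$ have positive height, so all objects of $\widehat\Aa$ do. Hence $\widehat\Aa$ is stable and $p$-local, and $\Aa$ is thick in it.

For $X,Y\in\Aa$ we have $\hom(Y,F(n+1)\otimes X)\simeq F(n+1)\otimes\hom(Y,X)=0$. So $F(n+1)$ annihilates $\Aa$, and therefore $\widehat\Aa$. Theorem \ref{thm:csy} gives $\widehat\Aa\simeq\prod_{k\le n}\widehat\Aa_{T(k)}$. If $X_k$ is the $k$-th component of $X\in\Aa$, then $\hom(X_k,X_k)$ is $T(k)$-local and is a retract of the $T(n)$-local spectrum $\hom(X,X)$. By (T1) it vanishes for $k<n$. Thus $\widehat\Aa=\widehat\Aa_{T(n)}$.

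It follows that $M\mapsto\hom(-,M)$ identifies $\widehat\Aa\simeq\Sp_{T(n)}\otimes\widehat\Aa$ with the category of functors $\Aa^\op\to\Sp_{T(n)}$ preserving $Q$-limits. Colimits of such functors are computed pointwise, since $Q$-limits commute with colimits in $\Sp_{T(n)}$. This says that the objects of $\Aa$ are atomic.
\end{proof}

\begin{proposition}\label{prop:completion}
Every $X\in\Dd$ lies in $\langle F(n)\otimes X\rangle$.
\end{proposition}

The proof passes to a Verdier quotient and shows that the quotient functor satisfies descent after a telescopic localization. As in the descent theorems of \cite{CMNN}, this is done by showing that certain geometric fixed points vanish.

\begin{proof}
Put $\Cc=\langle F(n)\otimes X\rangle$ and $\Aa=\langle X\rangle$. Both are thick by Corollary \ref{cor:thick}, so $\Cc\subseteq\Aa$. We show by downward induction on $h$ that $F(h)\otimes X\in\Cc$. The case $h=n$ is clear, and the case $h=0$ is the proposition.

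Let $0\le h<n$ and assume $F(h+1)\otimes X\in\Cc$. The objects $Y$ with $F(h+1)\otimes Y\in\Cc$ form a saturated subcategory. Hence
\begin{equation}\label{eq:induction}
F\otimes Y\in\Cc\quad\text{for all $Y\in\Aa$ and all finite $p$-local $F$ of type at least $h+1$.}
\end{equation}
Let $\Ii=\operatorname{Ind}(\Aa/\Cc)$, and consider the functors
\[
\Aa\xrightarrow{\ \pi\ }\Ii\xrightarrow{\ \lambda\ }\Ii_{T(h)},
\]
where $\lambda$ is the localization. The functor $\pi$ is exact with kernel $\Cc$.

\emph{Step 1: $\lambda\pi$ preserves $C_p$-orbits.} Fix $W\colon BC_p\to\Aa$, and let $\Sp_{C_p}$ be the category of genuine $p$-local $C_p$-spectra. For a compact $Z\in\Sp_{C_p}$, the underlying object of $Z\otimes W\in\Dd^{BC_p}$ lies in $\Aa$, and hence so do its homotopy orbits. We may therefore define an exact functor on compact objects by
\[
M(Z)=\pi\big((Z\otimes W)_{hC_p}\big),
\]
and extend it to a colimit-preserving functor $M\colon\Sp_{C_p}\to\Ii$. We have $M(S^0)=\pi(W_{hC_p})$, while $M(C_{p+})$ is $\pi W$ with its given action. Since $EC_{p+}$ is the colimit of $C_{p+}$ over $BC_p$, the cofiber sequence $EC_{p+}\to S^0\to\widetilde EC_p$ is sent to a cofiber sequence
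\[
(\pi W)_{hC_p}\longrightarrow\pi(W_{hC_p})\longrightarrow M(\widetilde EC_p)
\]
whose first map is the assembly map. We have to show that $\lambda M(\widetilde EC_p)=0$.

By the description of the Balmer spectrum of $C_p$-spectra \cite[\S7]{BS}, there is a compact $Z\in\Sp_{C_p}$ whose underlying spectrum has type at least $h+1$ and whose geometric fixed points $\Phi^{C_p}Z$ have type at most $h$. For every compact $Z'$, the underlying object of $Z\otimes Z'\otimes W$ lies in $\Cc$ by \eqref{eq:induction}. As $\Cc$ is closed under $C_p$-orbits, $M(Z\otimes Z')=0$. Passing to colimits in $Z'$ gives
\[
0=M(Z\otimes\widetilde EC_p)\simeq M(\Phi^{C_p}Z\otimes\widetilde EC_p)\simeq\Phi^{C_p}Z\otimes M(\widetilde EC_p).
\]
By the thick subcategory theorem, $F(h)\otimes M(\widetilde EC_p)=0$. So $\lambda M(\widetilde EC_p)=0$ by (T1).

\emph{Step 2: $\lambda\pi$ is zero.} By Step 1, $\lambda\pi$ preserves $Q$-colimits, so it extends to a colimit-preserving functor $\widehat\Aa\to\Ii_{T(h)}$. The category $\widehat\Aa$ is $T(n)$-local by Lemma \ref{lem:localenvelope}. It is therefore generated under colimits by the objects $F(n)\otimes Y$, whose right orthogonal vanishes by (T1). But $F(n)$ annihilates $\Ii_{T(h)}$, since $n>h$.

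\emph{Step 3.} By \eqref{eq:induction} we have $F(h+1)\otimes\pi X=0$. So $\pi(F(h)\otimes X)\simeq F(h)\otimes\pi X$ already lies in $\Ii_{T(h)}$, by (T2). It then vanishes by Step 2, which means that $F(h)\otimes X\in\Cc$.
\end{proof}

\subsection{Atomic objects}

\begin{proof}[Proof of Theorem \ref{thm:atomic}]
Limits over $\pi$-finite spaces commute with colimits in $\Sp_{T(n)}$. Hence $\Dd^\at$ is closed under $\pi$-finite colimits and retracts, and $\langle A\rangle\subseteq\Dd^\at$.

For the converse, note that $F(n)^\vee\otimes-\colon\Sp_{T(n)}\to\Sp$ preserves colimits. Indeed, a colimit in $\Sp$ of $T(n)$-local spectra is annihilated by $F(n+1)$, so by (T2) it becomes $T(n)$-local after tensoring with $F(n)^\vee$. It follows that $F(n)\otimes X$ is compact in $\Dd$ whenever $X$ is atomic.

By (T1), the compact objects $F(n)\otimes Y$ with $Y\in A$ generate $\Dd$. Every compact object thus lies in the thick subcategory they generate, which is contained in $\langle A\rangle$ by Corollary \ref{cor:thick}. So for atomic $X$ we have $F(n)\otimes X\in\langle A\rangle$, and then $X\in\langle A\rangle$ by Proposition \ref{prop:completion}.
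\end{proof}

\begin{corollary}\label{cor:dualizable}
For a $T(n)$-local $\mathbb E_1$-ring $R$, the dualizable left $R$-modules in $\Sp_{T(n)}$ are exactly the objects of $\langle R\rangle$. In particular,
\[
\Sp_{T(n)}^\dual=\langle\Sph_{T(n)}\rangle\qquad\text{and}\qquad\Sp_{K(n)}^\dual=\langle\Sph_{K(n)}\rangle.
\]
\end{corollary}
\begin{proof}
The module $R$ is an atomic generator, and the atomic modules are the left dualizable ones \cite[\S2]{BMS}. For the last equality, recall that $\Sp_{K(n)}$ is the category of $\Sph_{K(n)}$-modules in $\Sp_{T(n)}$, since $L_n$ is smashing.
\end{proof}

\subsection{The universal property}

\begin{theorem}\label{thm:universal}
Let $\Cc$ be idempotent complete, $T(n)$-local, and $Q$-semiadditive. Then $\Cc=\widehat\Cc^{\,\at}$. In particular, $\Cc$ is stable and $\infty$-semiadditive. Moreover, evaluation at the unit is an equivalence $\Fun^{Q\text-\oplus}(\Sp_{T(n)}^\dual,\Cc)\to\Cc$.
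\end{theorem}
\begin{proof}
By Lemma \ref{lem:localenvelope} and Theorem \ref{thm:atomic}, we have $\widehat\Cc^{\,\at}=\langle\Cc\rangle=\Cc$. So $\Cc$ is a thick subcategory of the $\infty$-semiadditive category $\widehat\Cc$ and is closed under $\pi$-finite colimits. This proves the first two claims.

Now let $\Aa=\Sp_{T(n)}^\dual$. By Lemma \ref{lem:localenvelope}, the functor $\hom(\one,-)\colon\widehat\Aa\to\Sp_{T(n)}$ preserves limits and colimits. It is conservative, because $\Aa=\langle\one\rangle$. The unit of the resulting adjunction is an equivalence on the sphere, and hence everywhere. So $\widehat\Aa\simeq\Sp_{T(n)}$. As $\widehat\Cc$ is a module over this mode, evaluation at the unit gives
\[
\Fun^{Q\text-\oplus}(\Aa,\widehat\Cc)\simeq\Fun^{\mathrm L}(\Sp_{T(n)},\widehat\Cc)\simeq\widehat\Cc.
\]
Using $\Aa=\langle\one\rangle$ once more, a functor on the left takes values in $\Cc$ if and only if it sends $\one$ into $\Cc$.
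\end{proof}

\begin{remark}
In Proposition \ref{prop:generation} a single homotopy orbit construction suffices. We do not know whether the same is true in Corollary \ref{cor:dualizable}.
\end{remark}

\section{Compactly generated categories}

So far $T(n)$-locality has been a hypothesis. In the presence of compact generators it becomes a conclusion.

\begin{theorem}\label{thm:compact}
For a compactly generated, additive, $p$-local category $\Dd$, the following are equivalent:
\begin{enumerate}
\item $\Dd$ is $Q$-semiadditive;
\item $\Dd$ is $\infty$-semiadditive;
\item $\Dd\simeq\Dd_0\times\prod_{n\ge1}\Dd_n$, where $\Dd_0$ is rational and each $\Dd_n$ is stable and $T(n)$-local.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{lem:bounded}
Let $\Dd$ be presentable, additive, $Q$-semiadditive, and of positive height. If $X\in\Dd$ is compact, then $F(m)\otimes X=0$ for some $m$.
\end{lemma}
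\begin{proof}
Write $r_k\colon B_k\to\Sph$ for the restriction of $r$. By \eqref{eq:u} the map $r\otimes X$ has a section, and by compactness so does $r_k\otimes X$ for some $k$. Iterating, $r_k^{\otimes N}\otimes X$ has a section for every $N$.

Choose $m$ with $2p^m-2>2k$. The cells of $B_k$ lie in dimensions $1,\dots,2k$, so $K(j)^0(B_k)=0$ for $m\le j\le\infty$. Hence $r_k\otimes F(m)$ is zero in $K(j)$-homology for all $0\le j\le\infty$. By the nilpotence theorem \cite[Theorem 3]{HSm}, some tensor power $r_k^{\otimes N}\otimes F(m)^{\otimes N}$ is null. After tensoring with $X$ this map has a section, so $F(m)^{\otimes N}\otimes X=0$. Finally, $F(m)^{\otimes N}$ has type $m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:compact}]
Clearly (2) implies (1). A rational additive presentable category is $\infty$-semiadditive by \cite[Theorem A]{CSY2}, so (3) implies (2).

Assume (1). By Proposition \ref{prop:splitting} we may suppose that $\Dd$ has positive height, so that it is stable and $\Dd_{T(0)}=0$. For each $n$, the objects annihilated by $F(n+1)$ form a reflective subcategory which is closed under colimits and contains $\Dd_{T(k)}$ for $k\le n$. By Theorem \ref{thm:csy}, this subcategory is $\prod_{k=1}^n\Dd_{T(k)}$. Thus the subcategories $\Dd_{T(k)}$ are mutually orthogonal and closed under colimits.

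By Lemma \ref{lem:bounded}, every compact object of $\Dd$ is a finite sum of compact objects lying in these subcategories. In particular, each $\Dd_{T(k)}$ is generated by objects that are compact in $\Dd$. Hence there are no non-zero maps from $\Dd_{T(k)}$ to a sum of objects from the other subcategories. The colimit-preserving functor $\bigoplus\colon\prod_{k\ge1}\Dd_{T(k)}\to\Dd$ is therefore fully faithful. Its image contains the compact objects, so it is an equivalence.
\end{proof}

\begin{corollary}\label{cor:height}
Let $\Dd$ be compactly generated, additive, $p$-local, and $\infty$-semiadditive of height $n\ge1$ in the sense of \cite{CSY2}. Then evaluation at the sphere is an equivalence $\Fun^{\mathrm L}(\Sp_{T(n)},\Dd)\to\Dd$. That is, $\Sp_{T(n)}$ is the free such category on one object.
\end{corollary}
\begin{proof}
Modules over $\Sp_{T(k)}$ have height $k$ \cite[Theorem 4.4.5 and Theorem F]{CSY2}, and $\Dd_0$ has height $0$. So only the factor $\Dd_n$ in Theorem \ref{thm:compact} can be non-zero.
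\end{proof}

\section{Examples and applications}

\subsection{The recognition principle}

\begin{theorem}\label{thm:recognition}
Let $\Dd$ be presentable and $Q$-semiadditive, and let $U_\alpha\colon\Dd\to\Spc$ be a jointly conservative family of limit-preserving functors. Then $\Omega^\infty\colon\Sp(\Dd)\to\Dd$ restricts to an equivalence between
\begin{enumerate}
\item the spectrum objects $X$ for which all the spectra $U_\alpha(X)$ are $p$-complete, and
\item the grouplike objects $M$ for which all the groups $\pi_kU_\alpha(M)$ are derived $p$-complete.
\end{enumerate}
\end{theorem}
\begin{proof}
The full subcategory $\Dd^\gp\simeq\Sp_{\ge0}\otimes\Dd$ of grouplike objects is closed under limits, and it is presentable, additive, and $Q$-semiadditive. By Proposition \ref{prop:splitting} and Lemma \ref{lem:suspension},
\[
\Sp(\Dd)\simeq\Sp(\Dd^\gp)\simeq\Sp(\Dd^\gp_0)\times\Dd^\gp_{>0},
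\]
and $p$ is invertible on the first factor. So $\Omega^\infty$ identifies $\Sp(\Dd)_{>0}$ with $\Dd^\gp_{>0}$. These are the categories in the statement, by Lemma \ref{lem:complete} applied to the functors $U_\alpha\Omega^\infty\Sigma^k$ and $U_\alpha$, respectively.
\end{proof}

Theorem \ref{D} is the case of $\Dd=\CMon_m(\Spc)$ with its forgetful functor. The deloopings are explicit. Taking $Y'=Y=\Sigma M$ and $P=L^\vee$ in Lemma \ref{lem:move}, we see that the first delooping of $M$ is a retract of $(M^p/M)^{hC_p}$, where $C_p$ permutes the factors and $M$ is embedded diagonally.

\subsection{Parametrized stability}
We use the terminology of \cite{CLL}. Let $\Bb$ be a topos, and let $\Qq\subseteq\Bb$ be a locally inductible subcategory containing the map $BC_p\to1$, where $BC_p$ denotes the constant sheaf.

\begin{corollary}\label{cor:parametrized}
\leavevmode
\begin{enumerate}
\item A $\Qq$-semiadditive $\Bb$-category with additive and idempotent complete values is the product of a $\Qq$-stable $\Bb$-category and one on which $p$ is invertible.
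\item If $\Qq$ is slicewise small, then $\Omega^\infty\colon\Shv^\Qq(\Bb;\Sp^\wedge_p)\to\Shv^\Qq(\Bb;\Spc)$ is fully faithful. Its essential image consists of the grouplike sheaves with transfers whose spaces of sections have derived $p$-complete homotopy groups.
\end{enumerate}
\end{corollary}
\begin{proof}
The truncated spaces whose constant sheaves lie in $\Qq_{/1}$ are closed under pullbacks and extensions. As they include $*$ and $BC_p$, they include all of $Q$. By fiberwise semiadditivity \cite[\S3.4]{CLL}, the values of a $\Qq$-semiadditive $\Bb$-category are therefore $Q$-semiadditive, and its restriction functors preserve $Q$-colimits.

In particular, the restriction functors respect the decompositions of Proposition \ref{prop:splitting}. Limits of categories, adjoints and norms are all computed factorwise, so both factors are $\Qq$-semiadditive $\Bb$-categories. Now (1) follows from Theorem \ref{thm:stable}.

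For (2), the category $\Shv^\Qq(\Bb;\Spc)$ underlies a presentable $\Qq$-semiadditive $\Bb$-category \cite[\S8]{CLL}, and its stabilization is $\Shv^\Qq(\Bb;\Sp)$. Apply Theorem \ref{thm:recognition} to the functors given by evaluation at objects of $\Bb$.
\end{proof}

\begin{remark}
Additivity cannot be dropped from Theorem \ref{A}, as $\Span(Q)$ shows. It also matters that $BC_p$ is constant in Corollary \ref{cor:parametrized}. Connective spectral Mackey functors on spans of finite groupoids form an additive, globally semiadditive category in the sense of \cite{CLL} that has no stable factor. There the ambidextrous object is the presheaf represented by $BC_p$.
\end{remark}

\subsection{Finite and dualizable spectra}

\begin{example}
By Proposition \ref{prop:generation}, for $n\ge1$ every finite spectrum is $T(n)$-locally a retract of the homotopy orbits of an elementary abelian $p$-group acting on a finite sum of $0$-spheres. There is also a statement without telescopic localization. Yuan \cite{Yuan} lifts $\Sph^\wedge_p$ along the limit-preserving functor $\CMon^Q(\Sp^\wedge_p)\to\Sp$. Applying the proposition to this lift, we find that the $p$-completion of any finite spectrum is a retract of $W^{hE}$, where $E$ is elementary abelian and $W$ is a finite sum of copies of $\Sph^\wedge_p$ with an $E$-action.
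\end{example}

The category $\Sp_{K(n)}^\dual$ has $n+2$ thick tensor ideals, as conjectured in \cite{HSt} and recently proved in \cite{OpenAI,Ma}. Closing up under $C_p$-orbits removes all the intermediate ones.

\begin{corollary}
For $n\ge1$, the categories $\Sp_{T(n)}^\dual$ and $\Sp_{K(n)}^\dual$ have no saturated subcategories other than $0$ and themselves.
\end{corollary}
\begin{proof}
Let $X$ be non-zero and dualizable. Then $F(n)\otimes X$ is a non-zero compact object of $\Sp_{T(n)}$ or $\Sp_{K(n)}$, respectively. In both cases the compact objects have no non-trivial thick subcategories, by \cite{HSm} and \cite[\S12]{HSt}. So $\langle X\rangle$ contains $F(n)\otimes\one$ by Corollary \ref{cor:thick}. It then contains $\one$ by Proposition \ref{prop:completion}, and all dualizable objects by Corollary \ref{cor:dualizable}.
\end{proof}

\begin{thebibliography}{CMNN24}

\bibitem[BS17]{BS} P.~Balmer and B.~Sanders, \emph{The spectrum of the equivariant stable homotopy category of a finite group}, Invent. Math. \textbf{208} (2017).

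\bibitem[BMS24]{BMS} S.~Ben-Moshe and T.~M.~Schlank, \emph{Higher semiadditive algebraic K-theory and redshift}, Compos. Math. \textbf{160} (2024).

\bibitem[Cam23]{Campion} T.~Campion, \emph{Free duals and a new universal property for stable equivariant homotopy theory}, preprint (2023).

\bibitem[CSY21]{CSY2} S.~Carmeli, T.~M.~Schlank, and L.~Yanovski, \emph{Ambidexterity and height}, Adv. Math. \textbf{385} (2021), 107763.

\bibitem[CSY22]{CSY1} S.~Carmeli, T.~M.~Schlank, and L.~Yanovski, \emph{Ambidexterity in chromatic homotopy theory}, Invent. Math. \textbf{228} (2022).

\bibitem[CM17]{CM} D.~Clausen and A.~Mathew, \emph{A short proof of telescopic Tate vanishing}, Proc. Amer. Math. Soc. \textbf{145} (2017).

\bibitem[CMNN24]{CMNN} D.~Clausen, A.~Mathew, N.~Naumann, and J.~Noel, \emph{Descent and vanishing in chromatic algebraic K-theory via group actions on ring spectra}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{57} (2024).

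\bibitem[CLL24]{CLL} B.~Cnossen, T.~Lenz, and S.~Linskens, \emph{Parametrized (higher) semiadditivity and the universality of spans}, arXiv preprint (2024).

\bibitem[GGN15]{GGN} D.~Gepner, M.~Groth, and T.~Nikolaus, \emph{Universality of multiplicative infinite loop space machines}, Algebr. Geom. Topol. \textbf{15} (2015).

\bibitem[Har20]{Harpaz} Y.~Harpaz, \emph{Ambidexterity and the universality of finite spans}, Proc. Lond. Math. Soc. \textbf{121} (2020).

\bibitem[HL13]{HL} M.~J.~Hopkins and J.~Lurie, \emph{Ambidexterity in $K(n)$-local stable homotopy theory}, preprint (2013).

\bibitem[HS98]{HSm} M.~J.~Hopkins and J.~H.~Smith, \emph{Nilpotence and stable homotopy theory II}, Ann. of Math. \textbf{148} (1998).

\bibitem[HS99]{HSt} M.~Hovey and N.~P.~Strickland, \emph{Morava K-theories and localisation}, Mem. Amer. Math. Soc. \textbf{139} (1999).

\bibitem[Kuh04]{Kuhn} N.~J.~Kuhn, \emph{Tate cohomology and periodic localization of polynomial functors}, Invent. Math. \textbf{157} (2004).

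\bibitem[LMMT24]{LMMT} M.~Land, A.~Mathew, L.~Meier, and G.~Tamme, \emph{Purity in chromatically localized algebraic K-theory}, J. Amer. Math. Soc. \textbf{37} (2024).

\bibitem[Lur09]{HTT} J.~Lurie, \emph{Higher topos theory}, Ann. of Math. Stud. \textbf{170}, Princeton University Press, 2009.

\bibitem[Lur17]{HA} J.~Lurie, \emph{Higher algebra}, 2017.

\bibitem[Ma26]{Ma} C.~Ma, \emph{Invariant primes in Lubin--Tate space and Hovey--Strickland at every height}, arXiv:2610.10072.

\bibitem[Ope26]{OpenAI} OpenAI, \emph{Stabilizer orbits and thick tensor ideals of dualizable $K(n)$-local spectra}, preprint (2026), github.com/openai/math.

\bibitem[RS21]{RS} M.~Rahn and M.~Shulman, \emph{Generalized stability for abstract homotopy theories}, Ann. K-Theory \textbf{6} (2021), 1--28.

\bibitem[Yua24]{Yuan} A.~Yuan, \emph{The sphere of semiadditive height 1}, Int. Math. Res. Not. (2024), arXiv:2208.12844.

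\end{thebibliography}

\end{document}
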